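# When is Pearson's meta-analysis admissible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owen (2009) proved that Karl Pearson's method of combining p-values is admissible for Gaussian statistics with known variances. We give a necessary and sufficient condition for the method to be admissible, for all levels and all numbers of studies, in any one-parameter exponential family with a positive continuous density. We also treat Student statistics. If at least two variances are estimated, Pearson's test is inadmissible at every level, for every number of studies and all degrees of freedom: another test of the same size has strictly greater power at every alternative.

## 1. Background and results

Let $X_1,\dots,X_m$ be independent statistics with parameters $\theta_1,\dots,\theta_m$, where $m\ge2$. We test $\theta=0$ against $\theta\ne0$. Let $F_j$ be the null distribution function of $X_j$, and put
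$$L_j=-\log F_j,\qquad R_j=-\log(1-F_j),\qquad S(x)=\max\Big\{\sum_jL_j(x_j),\ \sum_jR_j(x_j)\Big\}.$$
The test of Pearson (1934) rejects when $S>q$, where $q=q_{m,\alpha}$ gives size $\alpha\in(0,1)$. Owen's statistic $Q^C$ is $2S$. Fisher's one-sided test uses $\sum R_j$ alone.

Tests may be randomized. A test is *admissible* if no test of at most the same size has at least its power at every alternative and greater power at some. It is *strictly dominated* if a test of the same size has greater power at **every** alternative.

### What was known

Owen (2009, Theorem 1) proved that Pearson's test is admissible when $X_j\sim N(\theta_j,1)$ and $\theta$ ranges over $\mathbb R^m$. He also observed that its acceptance region is convex whenever the null densities are log-concave.

In exponential families, convexity is necessary for admissibility. It is sufficient when the parameter space is $\mathbb R^m$ (Birnbaum 1955; Stein 1956), but not in general (Matthes and Truax 1967). Brown and Marden (1989) characterize limits of Bayes tests in general problems, which leaves the task of deciding whether a given test is such a limit.

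For $t$ statistics, Marden (1985) showed that Fisher's test is, with some exceptions, inadmissible against *one-sided* alternatives. This does not decide Pearson's test, for which an improvement must retain power in every orthant.

Later work treats other Gaussian combination tests (Li and Tseng 2011), partial conjunction hypotheses (Wang and Owen 2019), and optimality against specified alternatives (Heard and Rubin-Delanchy 2018). To my knowledge, Owen's theorem and its log-concave extension are the best previous admissibility results for Pearson's test.

### Exponential families

Let $f$ be a positive continuous probability density on an open interval $I$, with distribution function $F$. Let $\Theta$ be any interval, with $0$ in its interior, on which $\int e^{\theta x}f(x)\,dx<\infty$. Suppose $X_j$ has density proportional to $e^{\theta_jx}f(x)$ with $\theta_j\in\Theta$. Write $L=-\log F$ and $R=-\log(1-F)$.

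Call a function $h$ **$\Theta$-representable** on an interval if, for some positive measure $\pi$ on the closure $\overline\Theta$, one of the following holds throughout that interval:
$$\text{(i)}\quad e^{\lambda h(x)}=\int e^{\theta x}\pi(d\theta)\ \text{ for some }\lambda>0;\qquad\qquad\text{(ii)}\quad h''(x)=\int e^{\theta x}\pi(d\theta).$$
The zero measure is allowed in (ii).

**Theorem 1.** *The following are equivalent.*

*(a) Pearson's test is admissible for every $m\ge2$ and every $\alpha$.*

*(b) For some $\alpha$, it is admissible for infinitely many $m$.*

*(c) All of these conditions hold:*

- *$\Theta$ is unbounded, and $L$ and $R$ are convex;*
- *if $\sup\Theta<\infty$, then $R$ is $\Theta$-representable on $I$;*
- *if $\inf\Theta>-\infty$, then $L$ is $\Theta$-representable on $I$.*

*If (c) fails, then for each $\alpha$ the test is strictly dominated for all large $m$. If $\Theta$ is bounded, it is strictly dominated for every $m\ge2$ and every $\alpha$. If $\Theta=\mathbb R$ and (c) holds, it is admissible even against the concordant alternatives $(0,\infty)^m\cup(-\infty,0)^m$ alone.*

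*For Fisher's test, (a) and (b) are each equivalent to the condition that $R$ is convex and, if $\sup\Theta<\infty$, $\Theta$-representable on $I$.*

For $\Theta=\mathbb R$, condition (c) says that $F$ is *bi-log-concave* in the sense of Dümbgen, Kolesnyk and Wilke (2017). This class contains Owen's cases, as well as densities with any number of modes. Sufficiency for $\Theta=\mathbb R$ is the Birnbaum–Stein argument on which Owen relied. The new content is necessity, together with the exact criterion for every other $\Theta$.

**Corollary 2.**

1. *For $N(\theta_j,1)$ statistics, (a) holds if and only if $\Theta=\mathbb R$.*
2. *For the exponential families generated by the logistic and Laplace densities, Pearson's test is strictly dominated for every $m\ge2$ and every $\alpha$, although these densities are log-concave.*
3. *For combining $\chi^2_d$ tests of normal variances, with all variances allowed under the alternative, (a) holds if and only if $d\in\{2,3,4\}$.*

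### Estimated variances

Owen's motivating application used $t$ statistics, and he described that model as the more realistic one. There the conclusion is reversed.

**Theorem 3.** *Let $T_j$ be independent noncentral $t$ statistics with noncentralities $\theta_j\in\mathbb R$ and degrees of freedom $\nu_j\in\{1,2,\dots,\infty\}$, where $\nu_j=\infty$ means $N(\theta_j,1)$.*

*(a) If at least two $\nu_j$ are finite, Pearson's test is strictly dominated for every $m\ge2$ and every $\alpha$.*

*(b) If exactly one is finite, say equal to $\nu$, it is strictly dominated for all $m\ge m_0(\nu,\alpha)$.*

Combined with Owen's theorem, this shows that along any infinite sequence of such studies, Pearson's test is admissible for every $m$ if and only if every variance is known. We do not determine the smallest $m$ in the statements about large $m$, and we make no claim about the numerical size of the power gains.

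## 2. Likelihood ratios and an exchange lemma

A Student statistic is $T=Z/\sqrt{V/\nu}$, with independent $Z\sim N(\theta,1)$ and $V\sim\chi^2_\nu$. Replace it by
$$X=T/\sqrt{\nu+T^2}=Z/\rho,\qquad \rho=\sqrt{Z^2+V}.$$
This leaves the p-values unchanged. Under the null, $X$ has a positive continuous density on $(-1,1)$ and is independent of $\rho\sim\chi_{\nu+1}$. Its likelihood ratio is therefore $e^{-\theta^2/2}K(\theta x)$, where $K(u)=Ee^{u\rho}$. A change of variable gives
$$s^{\nu+1}K(us)=c_\nu\int_0^\infty v^\nu e^{uv-v^2/(2s^2)}\,dv,$$
so
$$s\mapsto s^{\nu+1}K(us)\text{ is increasing on }(0,\infty)\text{ for every real }u.\tag{1}$$

For an exponential-family study, put $\rho=1$ and $K(u)=e^u$. In all our models the likelihood ratio is then a positive constant, depending on $\theta$, times
$$\ell_\theta(x)=\prod_jK_j(\theta_jx_j).$$
This is a mixture of exponentials of linear functions, so it is convex. For $\theta\neq0$ it is not affine on any ball.

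Write $P_0$ for the null law and $f_0$ for its density. Both sums in $S$ are $\mathrm{Gamma}(m,1)$ under $P_0$. Hence $P_0(S=q)=0$, and $q_{m,\alpha}/m\to1$ for fixed $\alpha$. Since $L_j+R_j\ge2\log2$, we also have $q>m\log2$. Put $A=\{S<q\}$, $D=\{S>q\}$ and $\varphi=1_D$.

**Lemma 4.** *Suppose that random vectors $X^+\in A$ and $X^-\in D$, each taking finitely many values, satisfy $E\ell_\theta(X^+)\ge E\ell_\theta(X^-)$ for every alternative $\theta$. Then $\varphi$ is strictly dominated.*

*Proof.* Independently of $X^\pm$, let $U$ be uniform on a closed ball in $A$, and let $V$ be uniform on a small ball centered at $0$. Put $Y^-=(1-\varepsilon)X^-+\varepsilon U$. Let $Y^+$ equal $X^++V$ with probability $1-\varepsilon$, and $U$ otherwise.

If $\varepsilon>0$ and the second ball are small, then $Y^+$ and $Y^-$ have bounded densities $g^+$ and $g^-$, compactly supported in $A$ and $D$ respectively. For $\theta\ne0$, Jensen's inequality gives
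$$E\ell_\theta(Y^+)>(1-\varepsilon)E\ell_\theta(X^+)+\varepsilon E\ell_\theta(U)\ge E\ell_\theta(Y^-).$$
For small $\delta>0$, the function $\varphi+\delta(g^+-g^-)/f_0$ takes values in $[0,1]$. It has the same size as $\varphi$ and greater power at every alternative. ∎

The lemma holds equally for Fisher's test, with its own sets $A$ and $D$.

## 3. Sufficiency in Theorem 1

Assume (c). Let $\psi$ have at most the size and at least the power of $\varphi$. Put $\sigma=(1-\psi)P_0$ and $\tau=(1-\varphi)P_0$. The mass of $\sigma$ is at least that of $\tau$, and
$$\int e^{\theta\cdot x}\,d\sigma\le\int e^{\theta\cdot x}\,d\tau\tag{2}$$
at every alternative. We show that $\sigma=\tau$.

**An unbounded side.** This step is due to Birnbaum and Stein. Suppose $\sup\Theta=\infty$. Take $x^0$ with $\sum R(x_j^0)=q+2\varepsilon$, where $\varepsilon>0$, and put $v_j=R'(x_j^0)>0$. By convexity, $v\cdot(x-x^0)\le-2\varepsilon$ for $\tau$-almost every $x$. Applying (2) at $\theta=sv$ gives
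$$\sigma\{v\cdot(x-x^0)>-\varepsilon\}\le e^{-s\varepsilon}\to0\qquad(s\to\infty).$$
Thus $\sigma$ vanishes near $x^0$, and so $\sigma\{\sum R>q\}=0$. Similarly, $\inf\Theta=-\infty$ implies $\sigma\{\sum L>q\}=0$.

If $\Theta=\mathbb R$, it follows that $\sigma\le\tau$. Comparing masses gives $\sigma=\tau$. Only concordant alternatives were used.

**A bounded side.** By reflection, it remains to treat $\inf\Theta=-\infty$ and $\sup\Theta<\infty$. Inequality (2) extends to $\theta=0$ by continuity, so the masses are equal. It extends to all $\theta\in\overline\Theta^m$ by considering $r\theta$ as $r\uparrow1$, using bounded convergence on $\{\theta\cdot x\le0\}$ and monotone convergence elsewhere.

We claim that, for some strictly increasing function $\Gamma$,
$$\int\Gamma\Big(\sum R(x_j)\Big)d\sigma\le\int\Gamma\Big(\sum R(x_j)\Big)d\tau<\infty.\tag{3}$$
In case (i), integrate (2) against $\pi^{\otimes m}$ and take $\Gamma(u)=e^{\lambda u}$.

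In case (ii), take $\Gamma(u)=u$. The right side of (2) minus the left has an interior minimum at $0$. So $\sigma$ and $\tau$ have equal first moments, and $\int x_j^2\,d\sigma\le\int x_j^2\,d\tau$. Define the nonnegative functions
$$k_\theta(y)=(e^{\theta y}-1-\theta y)/\theta^2,\qquad k_0(y)=y^2/2.$$
For fixed $x_0\in I$, these moment relations and (2) give $\int k_\theta(x_j-x_0)\,d\sigma\le\int k_\theta(x_j-x_0)\,d\tau$ for all $\theta\in\overline\Theta$. Now (3) follows from Tonelli's theorem and
$$R(x)=R(x_0)+R'(x_0)(x-x_0)+\int k_\theta(x-x_0)e^{\theta x_0}\pi(d\theta).$$

By (3) and equality of masses,
$$\int\Big[\Gamma\Big(\sum R\Big)-\Gamma(q)\Big]\,d(\sigma-\tau)\le0.$$
The measure $\sigma-\tau=(\varphi-\psi)P_0$ is nonnegative on $\{\sum R>q\}$. It is nonpositive on $\{\sum R<q\}$, because both measures vanish where $\sum L>q$, and $\varphi=0$ on the rest of that set. Since $\{\sum R=q\}$ is null, $\sigma=\tau$.

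For Fisher's test, use the same two arguments and omit $L$. ∎

## 4. An improvement at the corner

**Proposition 5.** *Suppose each of the first two studies is either a Student study with finite degrees of freedom or an exponential-family study with bounded parameter set. Then Pearson's test is strictly dominated for every $m\ge2$ and every $\alpha$.*

*Proof.* Translate the exponential-family statistics so that all null medians are $0$. Then $0\in A$. Choose $u\in(1/2,1)$ with
$$-\log\{u(1-u)\}+(m-2)\log2=q.$$
Put $z_1=F_1^{-1}(u)>0$ and $z_2=F_2^{-1}(1-u)<0$, and write
$$[s_1,s_2]=(s_1z_1,s_2z_2,0,\dots,0).$$
Both sums in $S$ equal $q$ at $[1,1]$. For $0<r<1$, we have $\sum L_j>q$ at $[r,1]$ and $\sum R_j>q$ at $[1,r]$, so these two points lie in $D$. Fix $\delta>0$ such that $[s_1,s_2]\in A$ whenever $|s_1|,|s_2|\le\delta$.

For a parameter $\theta$, put $\eta_j=\theta_jz_j$ and
$$g(s_1,s_2)=\ell_\theta([s_1,s_2])=K_1(\eta_1s_1)K_2(\eta_2s_2).$$
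There is an $N\ge1$, independent of $\theta$, such that $s^NK_j(\eta_js)$ is nondecreasing on $(0,1]$ for $j=1,2$. For a Student study, any $N\ge\nu_j+1$ works by (1). For a bounded parameter set, any $N\ge\sup|\eta_j|$ works.

Let $0<t<1$, $r=1-t$ and $w=r^N$, so that $t\le1-w\le Nt$. Define
$$d_j(v)=\frac{K_j(v)-wK_j(rv)}{1-w}.$$
Then $d_j(\eta_j)\ge0$, $d_j(0)=1$ and $d_j'(0)=\kappa a_j$, where
$$a_j=K_j'(0),\qquad \kappa=1+\frac{wt}{1-w}\in[1,2].$$
Moreover,
$$d_j''(v)=K_j''(v)+w\,\frac{K_j''(v)-r^2K_j''(rv)}{1-w}$$
is bounded on $[-1,1]$, uniformly in $t$. Hence there is a constant $C>0$, depending only on $K_1$ and $K_2$, such that
$$d_1(\eta_1)d_2(\eta_2)\ge1+\kappa\,a\cdot\eta-C|\eta|^2.\tag{4}$$
For $|\eta|\le1$ this is Taylor's theorem. For $|\eta|>1$, the left side is nonnegative, and the right side is nonpositive once $C\ge1+2|a|$.

Put $\beta=(1-w)^2$. Expanding the product gives
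$$\beta\,d_1(\eta_1)d_2(\eta_2)=g(1,1)+w^2g(r,r)-wg(r,1)-wg(1,r).$$
Let $G=g(\delta,0)+g(-\delta,0)+g(0,\delta)+g(0,-\delta)$. We have $g(0,0)=1$ and
$$g(r,r)\le rg(1,1)+t,\qquad a\cdot\eta\ge\frac{1-g(-\delta,-\delta)}{\delta},\qquad |\eta|^2\le\frac{G-4}{\delta^2}.$$
The first two inequalities follow from convexity. The third follows from $K_j(v)+K_j(-v)-2\ge v^2E\rho_j^2\ge v^2$.

Substituting these relations in (4) yields, for every $\theta$,
$$(1+w^2r)\,g(1,1)+c_0\,g(0,0)+\frac{\beta\kappa}{\delta}\,g(-\delta,-\delta)+\frac{\beta C}{\delta^2}\,G\ \ge\ wg(r,1)+wg(1,r),\tag{5}$$
where
$$c_0=w^2t-\beta\,(1+\kappa/\delta+4C/\delta^2).$$
Since $\beta\le N^2t^2$, we can fix $t$ so small that $c_0>0$. The seven evaluations of $g$ on the left of (5) then have positive weights. Their total is $1+w^2-\beta=2w$, which is also the total weight on the right.

Finally, decrease $u$ slightly, keeping $N,\delta,C,t$ fixed. This decreases $|z_1|$ and $|z_2|$, so the choices of $N$ and $\delta$ remain valid and (5) still holds. The point $[1,1]$ moves into $A$, while $[r,1]$ and $[1,r]$ stay in the open set $D$. Divide (5) by $2w$ and apply Lemma 4. ∎

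This proves Theorem 3(a) and the assertion about bounded $\Theta$ in Theorem 1.

## 5. Necessary conditions from many studies

We consider two models together:

- **(E)** the model of Theorem 1;
- **(G)** one Student study, numbered $1$, with all the other studies Gaussian.

In (G), the unsubscripted symbols $L,R,I,\Theta$ refer to the Gaussian studies. Throughout this section assume:

> $(*)$ For some fixed $\alpha$ and infinitely many $m$, the test is not strictly dominated.

The arguments apply to both Pearson's test and Fisher's test.

### 5.1 Separation and convexity

**Lemma 6.** *Let $k\ge1$ and $c\in\mathbb R$. Let $\mathcal A\subset\{\sum_{j\le k}R_j<c\}$ and $\mathcal D\subset\{\sum_{j\le k}R_j>c\}$ be finite and nonempty. Then some finite positive combination $B$ of the $k$-study functions $\ell_\theta$ satisfies $\max_{\mathcal A}B<\min_{\mathcal D}B$.*

*Proof.* Suppose not. In $\mathbb R^{\mathcal A\cup\mathcal D}$, the convex cone generated by the $\ell_\theta$ and the constants $\pm1$ is then disjoint from the open cone of vectors negative on $\mathcal A$ and positive on $\mathcal D$. A nonzero separating functional has nonnegative coefficients on $\mathcal A$, nonpositive coefficients on $\mathcal D$, and coefficient sum zero. Normalizing gives random vectors $X^+\in\mathcal A$ and $X^-\in\mathcal D$ with $E\ell_\theta(X^+)\ge E\ell_\theta(X^-)$ for all $\theta$.

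For large $m$, append to both vectors $m-k$ copies of the number $y_m$ defined by $(m-k)R(y_m)=q_{m,\alpha}-c$. This multiplies both expectations by the same positive factor. The extended vectors satisfy $\sum R_j<q$ and $\sum R_j>q$, respectively.

Since $q/m\to1$, we have $R(y_m)\to1$ and $L(y_m)\to-\log(1-e^{-1})<1$. So both vectors satisfy $\sum L_j<q$ for all large $m$. Lemma 4 now contradicts $(*)$. ∎

It follows that **$R$ is convex** in model (E). Otherwise, by continuity, there would be $x,x',c$ with $R(x)+R(x')<c<2R((x+x')/2)$. Take $\mathcal A=\{(x,x'),(x',x)\}$, and let $\mathcal D$ consist of their midpoint. Lemma 6 then contradicts convexity of $B$. In model (G), the Gaussian $R$ is convex by log-concavity.

### 5.2 A rigidity lemma

We use a standard compactness fact.

**(L)** *Suppose the Laplace transforms of positive measures $\pi_n$ are pointwise bounded on a dense subset of an open interval $J\ni0$. Then a subsequence of the measures converges weakly, and its transforms converge on $J$ to the transform of the limit.*

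Indeed, bounds at points on either side give tightness and uniform integrability.

In particular, suppose $g_n\to g$ locally uniformly on $J$, and $g_n''$ is the Laplace transform of $\pi_n$. Convexity of $g_n''$ gives
$$\delta^2g_n''(x)\le g_n(x+\delta)+g_n(x-\delta)-2g_n(x).$$
So (L) applies. Integrating twice shows that $g''$ is the Laplace transform of a subsequential weak limit of $\pi_n$.

The next lemma adapts the second-moment argument familiar from proofs of de Finetti's theorem.

**Lemma 7.** *Let $h$ be continuous on $I\ni0$ with $h(0)=0$, and put $H(x,y,s)=h(x)+h(y)-s$. For each $n$, let $\theta=\theta^{(n)}$ be an exchangeable random vector taking finitely many values in $\Theta^{k_n}$, where $k_n\to\infty$. Write $\bar\theta$ for the mean of its coordinates. Let $\mu_n>0$ and*
$$\Psi_n(x,y,s)=\frac{E\exp(\theta_1x+\theta_2y-\bar\theta s)-1}{\mu_n}.$$
*Suppose $\Psi_n\to\Psi$ locally uniformly on $\{H<\omega\}$ for some $\omega>0$, and that*
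$$\Psi=0\text{ on }\{H=0\},\qquad\Psi\le0\text{ on }\{H<0\},\qquad\Psi(0,0,1)=-1.$$
*Then $h$ is $\Theta$-representable near $0$.*

*Proof.* The second derivative of $\Psi_n(0,0,s)$ is $\int e^{-s\lambda}\gamma_n(d\lambda)$, where
$$\gamma_n(d\lambda)=\lambda^2\Pr(\bar\theta\in d\lambda)/\mu_n.$$
By (L), we may assume that $\gamma_n\to\gamma$ weakly and that
$$\partial_s^2\Psi(0,0,s)=\int e^{-s\lambda}\gamma(d\lambda)\qquad(s>-\omega).\tag{6}$$

*Case 1: $\gamma((0,\infty))>0$.* Then there are $0<a<b<\infty$ and $c>0$ such that, for large $n$,
$$\Pr(a<\bar\theta<b)\ge c\mu_n.\tag{7}$$
Choose $J=[-\varepsilon,\varepsilon]$ so that $2x\in I$ and $h(2x)-2h(x)<\omega$ on $J$. Put $Y_j(x)=e^{\theta_jx-\bar\theta h(x)}-1$. Uniformly on $J$,
$$EY_1Y_2/\mu_n=\Psi_n(x,x,2h(x))-2\Psi_n(x,0,h(x))\to0,$$
$$EY_1^2/\mu_n=\Psi_n(2x,0,2h(x))-2\Psi_n(x,0,h(x))=O(1).$$
By exchangeability, the average $\bar Y$ of the $Y_j$ satisfies
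$$E\bar Y^2=k_n^{-1}EY_1^2+(1-k_n^{-1})EY_1Y_2.$$
Hence $E\int_J\bar Y(x)^2\,dx=o(\mu_n)$.

By (7), we can choose a value of $\theta^{(n)}$ whose coordinate mean $\lambda_n$ lies in $(a,b)$ and for which
$$\int_J\big(M_n(x)e^{-\lambda_nh(x)}-1\big)^2dx\to0,\qquad M_n(x)=\frac1{k_n}\sum_je^{\theta_jx}.$$
Along a subsequence, $\lambda_n\to\lambda>0$ and $M_n\to e^{\lambda h}$ almost everywhere on $J$. Each $M_n$ is the Laplace transform of a probability measure on $\Theta$. By (L) and continuity, (i) holds on the interior of $J$.

*Case 2: $\gamma((0,\infty))=0$.* The right side of (6) is then at least $\gamma(\mathbb R)$ for all $s\ge0$. Since $\Psi(0,0,s)\le0$ there, $\gamma=0$. Thus $\Psi(0,0,s)=-s$.

For small $x$ and $s$,
$$\Psi_n(x,0,s)-\Psi_n(x,0,0)-\Psi_n(0,0,s)=E\big[(e^{\theta_1x}-1)(e^{-\bar\theta s}-1)\big]/\mu_n.$$
By the Cauchy–Schwarz inequality, the square of this quantity is at most
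$$\big[\Psi_n(2x,0,0)-2\Psi_n(x,0,0)\big]\,\big[\Psi_n(0,0,2s)-2\Psi_n(0,0,s)\big].$$
The first factor is bounded and the second tends to $0$. So $\Psi(x,0,s)=\Psi(x,0,0)-s$. Taking $s=h(x)$ gives $h(x)=\Psi(x,0,0)$ near $0$.

The second derivative of $\Psi_n(x,0,0)$ is $E[\theta_1^2e^{\theta_1x}]/\mu_n$, the Laplace transform of a positive measure on $\Theta$. By (L), (ii) holds near $0$. ∎

### 5.3 Representability

**Proposition 8.** *Assume $(*)$. In model (E) with $\sup\Theta<\infty$, and in model (G), the function $R$ is $\Theta$-representable on $I$.*

*Proof for (E).* Fix any point of $I$ and translate it to $0$. Put $h=(R-R(0))/R'(0)$. Translations and increasing affine transformations do not affect representability.

On $\Omega=I^2\times\mathbb R$, let $H$ be as in Lemma 7. Put $U=\{H<0\}$ and $u_0=(0,0,1)$. Choose increasing sequences of finite nonempty sets $\mathcal A_n\subset U$ and $\mathcal D_n\subset\{H>0\}$, whose unions are dense in these two open sets, with $u_0\in\mathcal A_1$. Define
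$$\iota_k(x,y,s)=(x-s/k,\ y-s/k,\ -s/k,\dots,-s/k)\in\mathbb R^k.$$
For fixed $(x,y,s)\in\Omega$, this vector lies in $I^k$ for large $k$. Since $h(0)=0$ and $h'(0)=1$, the sum of $h$ over its coordinates tends to $H(x,y,s)$.

For sufficiently large $k_n\ge n$, we can therefore apply Lemma 6 to the images of $\mathcal A_n$ and $\mathcal D_n$, together with all their coordinate permutations. Average the resulting $B$ over permutations, which preserves the separation, and normalize its total weight to $1$. Composing with $\iota_{k_n}$ gives
$$B_n(x,y,s)=E\exp(\theta_1x+\theta_2y-\bar\theta s),\qquad \max_{\mathcal A_n}B_n<c_n<\min_{\mathcal D_n}B_n,$$
for an exchangeable $\theta$ and a constant $c_n$. Set
$$\mu_n=c_n-B_n(u_0)>0,\qquad G_n=(B_n-c_n)/\mu_n.$$
The functions $G_n$ are convex and satisfy $G_n(u_0)=-1$.

*Step 1: bounds on $U$.* Every $u\in U$ eventually lies in the convex hull of $\mathcal A_n$, so eventually $G_n(u)<0$. For any $u\in\Omega$, we can write $u_0=pu+(1-p)u'$ with $u'\in U$ and $0<p<1$. Convexity then gives $G_n(u)\ge-1/p$ for large $n$. Thus $G_n$ is pointwise bounded on $U$ and pointwise bounded below on $\Omega$.

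*Step 2: bounds across the boundary of $U$.* Put
$$G_n^*(x,y,s)=G_n(x,y,s+1),\qquad C=e^{\sup\Theta},\qquad\omega=1.$$
By Step 1 and the inequality $Ce^{-\bar\theta}\ge1$,
$$G_n^*\text{ is pointwise bounded on }W=\{H<\omega\},\quad\text{and}\quad CG_n^*-G_n\text{ is convex.}\tag{8}$$
The convex functions $CG_n^*-G_n$ are pointwise bounded on $U$. Writing $u_0=pu+(1-p)u'$ as before shows that they are pointwise bounded below on $\Omega$. By (8), $G_n$ is then pointwise bounded above on $W$, and so pointwise bounded there.

*Step 3: the limit.* The set $W$ is open and convex. A pointwise bounded sequence of convex functions on such a set has a locally uniformly convergent subsequence (Rockafellar 1970, Theorem 10.9). Let $\Psi$ be a limit of $G_n$ of this kind.

We have $\Psi\le0$ on $U$ and $\Psi(u_0)=-1$. By density, $\Psi\ge0$ on $W\cap\{H>0\}$. By continuity, $\Psi=0$ on $\{H=0\}$, and in particular $\Psi(0)=0$. Therefore
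$$(B_n-1)/\mu_n=G_n-G_n(0)\to\Psi.$$
Lemma 7 shows that $R$ is representable near the chosen point.

*Step 4: from local to global.* The point was arbitrary, so $R$ is real analytic on $I$. Take one of the local representations. By Landau's theorem, a finite endpoint of the interval of convergence of the Laplace transform of a positive measure is a singular point of that transform (Widder 1941, Chapter II, §5). The represented function, $e^{\lambda R}$ or $R''$, is analytic throughout $I$. So no such endpoint lies in $I$, and the representation holds on all of $I$.

*Proof for (G).* Use the same $h$ and $H$ for the Gaussian studies, and keep the Student statistic as a fourth variable $\xi\in(-1,1)$. Put
$$g(\xi)=\frac{R_1(\xi)-R_1(-1/4)}{R'(0)}.$$
Repeat the construction with $g(\xi)+H$ in place of $H$ and $(-1/4,u_0)$ in place of $u_0$. Apply $\iota_k$ and the permutations only to the Gaussian coordinates.

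This gives finite positive combinations $\widetilde B_n$ of functions
$$K_1(\vartheta\xi)\exp(\theta_1x+\theta_2y-\bar\theta s),$$
where $\vartheta$ is the Student parameter and $\theta$ is the vector of Gaussian parameters. Normalize so that $\widetilde B_n(-1/4,0,0,0)=1$, and define $\widetilde G_n$ as before. Step 1 shows that $\widetilde G_n$ is pointwise bounded on $\{g+H<0\}$ and pointwise bounded below everywhere.

The function $B_n=\widetilde B_n(-1/4,\cdot)$ has the exchangeable form used above. Put
$$G_n=\widetilde G_n(-1/4,\cdot),\quad G_n^*=\widetilde G_n(-1/2,\cdot),\quad C=2^{\nu+1},\quad\omega=-g(-1/2)>0.$$
By (1), $CK_1(-\vartheta/2)\ge K_1(-\vartheta/4)$ for every $\vartheta$. So (8) holds, and the rest of the proof is unchanged. ∎

## 6. Completion of the proofs

**Proof of Theorem 1.** Section 3 proves (c)⇒(a) and the assertion about concordant alternatives. Clearly (a)⇒(b)⇒$(*)$.

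Assume $(*)$. Proposition 5 shows that $\Theta$ is unbounded. Section 5.1 shows that $R$ is convex, and Proposition 8 shows that it is representable if $\sup\Theta<\infty$. Replacing $X_j$ by $-X_j$ gives the corresponding statements for $L$. Hence $(*)$ implies (c). The contrapositive is the assertion about strict domination for large $m$.

For Fisher's test, use only the arguments concerning $R$ in Sections 3 and 5. ∎

**Lemma 9.** *Let $\Phi$ be the standard normal distribution function. Then $R=-\log(1-\Phi)$ is not $\mathbb R$-representable on $\mathbb R$.*

*Proof.* The function $1-\Phi$ is entire and of finite order. If it had no complex zero, Hadamard's theorem would make it the exponential of a polynomial. That is impossible, because it is nonconstant and tends to $1$ along the negative real axis. Hence the meromorphic function $R'=-(1-\Phi)'/(1-\Phi)$ has a pole with negative residue.

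A Laplace transform that converges on all of $\mathbb R$ is entire. So (ii) would make $R'$ entire. Likewise, (i) would give $\lambda R'=M'/M$ for an entire function $M$, and every pole of $M'/M$ has positive residue. Both cases are contradictory. ∎

**Proof of Theorem 3.** Part (a) is Proposition 5. If (b) failed, $(*)$ would hold in model (G), and Proposition 8 would contradict Lemma 9. ∎

The dominating tests depend only on the $t$ statistics. They therefore also dominate in the underlying normal model with the variances as nuisance parameters.

**Proof of Corollary 2.** Part 1 follows from Theorem 1, Lemma 9 and symmetry. In part 2, the natural parameter intervals are bounded.

For part 3, take $f(x)\propto x^{a-1}e^{-x}$ on $(0,\infty)$, with $a=d/2$ and $\Theta=(-\infty,1)$. Then
$$\frac1{R'(x)}=\int_0^\infty(1+u/x)^{a-1}e^{-u}\,du.\tag{9}$$
If $a<1$, then $R'$ is strictly decreasing, so (c) fails. If $a\ge1$, the density is log-concave, so $L$ and $R$ are convex. It remains to decide whether $R$ is representable.

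- **$a=1$.** Here $R''=0$, so (ii) holds.
- **$1<a\le2$.** The right side of (9) is holomorphic off $(-\infty,0]$ and has negative imaginary part in the upper half-plane. So $R'$ extends to a holomorphic map of that half-plane into itself. It is positive on $(0,\infty)$, with $R'(0+)=0$. Such a function is a complete Bernstein function (Schilling, Song and Vondraček 2012, Theorem 6.2). Its derivative $R''$ is therefore completely monotone, and Bernstein's theorem gives (ii) with $\pi$ carried by $(-\infty,0]$.
- **$a>2$.** Both $R'$ and $R''$ tend to $0$ as $x\downarrow0$. Suppose $R$ were representable, and put $g=e^{\lambda R}$ in case (i) or $g=R$ in case (ii). Then $g''$ is the Laplace transform of a positive measure, and $g'(0+)=g''(0+)=0$. Fatou's lemma forces that measure to vanish. Hence $g$ is constant, a contradiction.

Thus (c) holds exactly when $2\le d\le4$. ∎
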